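\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\wt}{\mathtt{w}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Unmating along a pseudo-equator,\\ a short proof}
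\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer showed that a postcritically finite rational map with empty
  Fatou set is a mating of two polynomials, provided it has a
  pseudo-equator. We give a short proof of this theorem. The fibers
  of the invariant Peano curve are identified with the ray classes by
  lifting a compact family of paths to chains of boundedly many
  tiles. The unmating algorithm is recovered, as are Meyer's two
  theorems on maps with three postcritical points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{mating} of Douady and Hubbard \cite{Do} builds a dynamical
system out of two polynomials by gluing their filled Julia sets. To
\emph{unmate} a rational map is to exhibit it, up to topological
conjugacy, as the outcome of this construction. The central result of
Meyer's paper \cite{Unmating} is the following criterion. A
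\emph{pseudo-equator} is, roughly, a Jordan curve through the
postcritical set that can be pinched onto its own preimage, see
Definition~\ref{def:pe}.

\begin{theorem}[Meyer]
  \label{thm:main}
  Suppose the rational map $f$ is postcritically finite, satisfies
  $\J(f)=\CDach$, and has a pseudo-equator. Then $f$ is topologically
  conjugate to the topological mating of two monic postcritically
  finite polynomials.
\end{theorem}

We give a new proof, which also computes the two polynomials. We then
prove the pair of theorems by which \cite{Unmating} contrasts such
maps with hyperbolic ones.

\begin{theorem}[Meyer]
  \label{thm:three}
  If a rational map $f$ satisfies $\#\post(f)=3$ and $\J(f)=\CDach$,
  then at least one of $f$, $f^2$ is a mating.
\end{theorem}

\begin{theorem}[Meyer]
  \label{thm:hyp}
  If a hyperbolic rational map $f$ with $\#\post(f)=3$ is a mating,
  then it is M\"obius conjugate to a polynomial.
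\end{theorem}

For the proof of Theorem~\ref{thm:main}, the paper \cite{Unmating}
refers to two long articles. In \cite{Peano} a Peano curve $\gamma$
is built that semi-conjugates $z^d$ to $f$. In \cite{Quotients} its
fibers are determined. This is done by recording the self-contacts of
all approximating curves in non-crossing partitions, deriving a
recursion for the two resulting sequences of equivalence relations,
passing to closures, and bounding the cardinality of the fibers.
Later work, such as \cite{Wi}, \cite{CL}, \cite{Lo}, and \cite{AHLZ},
builds on these results. We know of no other proof.

\smallskip
The argument below needs none of the four steps just listed. To each
tile $X$ of level $n$ belongs a set $G(X)$ of angles, its \emph{gap}.
For large $n$ a gap has small image under $\gamma$, and also in the
Julia set of the polynomial of its color. Two observations then
finish the proof.
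\begin{itemize}
\item If two neighboring rays land together, their angles lie in the
  closure of a common gap at every level. This is seen by walking
  once around a tile (Lemma~\ref{lem:walk}). So $\gamma$ identifies
  them.
\item If $\gamma$ identifies two angles, they are joined at every
  level by a chain of gaps \emph{whose length does not depend on the
  level} (Lemma~\ref{lem:chain}). A limit of such chains is a finite
  ray connection.
\end{itemize}

No result of \cite{Unmating}, \cite{Peano}, or \cite{Quotients} is
used. We do use the basic facts on tiles, isotopies, and external
rays, as well as the realization theorem for critical portraits, on
which Meyer's proof also relies.

\smallskip
Several ideas are borrowed. The construction of $\gamma$ by lifting a
pseudo-isotopy is Meyer's, and is akin to the Rees--Shishikura
semi-conjugacy \cite{Sh}. Also due to Meyer are the correspondence
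between tiles and gaps, the choice of critical portraits, the use of
bounded local degrees as the source of finiteness, and the plan by
which Theorem~\ref{thm:three} is deduced from Theorem~\ref{thm:main}.
Covering a path by flowers is a technique from \cite{BM}. Detecting
identifications through paths of bounded combinatorial length is
familiar from Nekrashevych's limit spaces \cite{Ne}.

\smallskip
Sections~\ref{sec:mating} and~\ref{sec:tiles} contain the background
and the lemma on chains. The Peano curve is constructed in
Section~\ref{sec:peano}, the critical portraits in
Section~\ref{sec:portraits}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:unmating}, and the other two theorems in
Section~\ref{sec:three}.

\subsection{Notation}
We write $\T=\R/\Z$ and $\mu(t)=dt$, where $d\geq2$ is the degree of
the maps at hand. Intervals in $\T$ are taken in the positive
direction. Two disjoint subsets of $\T$ are \emph{unlinked} if each
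lies in one component of the complement of the other, i.e., if no
four points belong alternately to the two sets. The subscripts $\wt$
and $\bt$ stand for white and black. The \emph{tracks} of a homotopy
$H$ are the paths $t\mapsto H_t(x)$.

\section{Mating of polynomials}
\label{sec:mating}

Let $P$ be a monic polynomial of degree $d$ whose filled Julia set
$\K$ is connected and locally connected. Sending an angle to the
landing point of its external ray defines a continuous surjection
$\sigma_P\colon\T\to\J=\partial\K$ with
$P\circ\sigma_P=\sigma_P\circ\mu$. Given two such polynomials
$P_\wt,P_\bt$, divide $\K_\wt\sqcup\K_\bt$ by the equivalence
relation generated by $\sigma_{P_\wt}(t)\sim\sigma_{P_\bt}(-t)$,
$t\in\T$. The map induced on the quotient is their \emph{topological
mating}. We say that a map \emph{is a mating} if it is topologically
conjugate to one of this form.

Call $P$ \emph{Misiurewicz} if all its finite critical points are
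strictly preperiodic. Then $\K=\J$ is connected and locally connected
\cite[\S19]{Mi}. The fibers of $\sigma_P$ are finite
\cite[Lemma~4.2]{Sh}. They are pairwise unlinked, because rays do not
cross. Let $\nu(s)$ be the cyclic successor of $s$ in its fiber, with
$\nu(s)=s$ if the fiber is a single point. Then
\begin{equation}
  \label{eq:sector}
  \mu\circ\nu=\nu\circ\mu.
\end{equation}
Indeed, near $z\in\J$ the rays landing at $z$ form the full preimage
of those landing at $P(z)$, so $P$ takes sectors between consecutive
rays locally to such sectors (see \cite{GM} and \cite[\S4]{Ki97}).

A \emph{critical portrait} is a family $\Theta_1,\dots,\Theta_m$ of
pairwise unlinked subsets of $\T$ such that $\#\Theta_j\geq2$, the
map $\mu$ is constant on each $\Theta_j$, and
$\sum_j(\#\Theta_j-1)=d-1$. The next theorem goes back to \cite{BFH}.
In this form it is \cite[Corollary~17.2]{Ki97}, published in
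\cite{Ki05}.

\begin{theorem}[Bielefeld--Fisher--Hubbard, Kiwi]
  \label{thm:BFH}
  If all angles of a critical portrait are strictly preperiodic under
  $\mu$, there is a monic Misiurewicz polynomial $P$ of degree $d$
  such that $\sigma_P$ is constant on each $\Theta_j$.
\end{theorem}

\section{Tiles and pseudo-equators}
\label{sec:tiles}

Through Section~\ref{sec:unmating}, $f$ is a postcritically finite
rational map of degree $d$ with $\J(f)=\CDach$. Then no critical
point is periodic, and $k:=\#\post(f)\geq3$.

Fix a Jordan curve $\CC\supset\post(f)$. It bounds two closed disks
$X^0_\wt$ and $X^0_\bt$, and is oriented as the boundary of
$X^0_\wt$. The set $\CC^n=f^{-n}(\CC)$ is a connected graph with
vertex set $\V^n=f^{-n}(\post(f))$. Note that $\V^n\subset\V^{n+1}$.
The closed edges and faces of this graph are called \emph{$n$-edges}
and \emph{$n$-tiles}. We use the following facts from
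\cite[Chapters~5 and~8]{BM}.
\begin{enumerate}[(T1)]
\item The map $f^n$ takes each $n$-edge homeomorphically to a
  $0$-edge, and each $n$-tile homeomorphically to $X^0_\wt$ or
  $X^0_\bt$. This gives each edge an orientation and each tile a
  color. Every $n$-edge lies in exactly one $n$-tile of each color.
\item A vertex $v\in\V^n$ is surrounded by a cycle of
  $2\deg_{f^n}(v)$ $n$-tiles. The \emph{flower} $W^n(v)$ consists of
  $v$ and the interiors of the $n$-edges and $n$-tiles containing
  $v$. It is open. The flowers of level $0$ cover $\CDach$, and the
  components of their preimages under $f^n$ are the flowers of level
  $n$.
\item In a suitable (visual) metric, which induces the usual
  topology, all $n$-tiles have diameter at most $c\Lambda^{-n}$,
  where $c>0$ and $\Lambda>1$ are constants.
\end{enumerate}
An orbit passes through each critical point at most once. Hence there
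is a number $D$ with $\deg_{f^n}(v)\leq D$ for all $n$ and $v$.

A \emph{chain of length $N$} is a sequence of $n$-tiles
$X_1,\dots,X_N$ in which consecutive tiles have an $n$-edge in
common. Repetitions are allowed.

\begin{lemma}
  \label{lem:chain}
  For every homotopy $\Gamma\colon\CDach\times[0,1]\to\CDach$ there
  is a number $N$ with the following property. If $n\geq0$ and
  $\alpha$ is a path such that $f^n\circ\alpha$ is a track of
  $\Gamma$, then any two $n$-tiles meeting $\alpha$ are the ends of a
  chain of length $N$. In particular
  $\diam\alpha\leq Nc\Lambda^{-n}$.
\end{lemma}

\begin{proof}
  By uniform continuity and Lebesgue's lemma, we can cut $[0,1]$ into
  $L$ closed intervals on each of which every track of $\Gamma$ stays
  in some flower of level $0$. By (T2) the $L$ pieces of $\alpha$ lie
  in flowers $W^n(v_1),\dots,W^n(v_L)$. A tile meeting the $j$-th
  piece contains $v_j$. So a tile containing the point between two
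  consecutive pieces contains both $v_j$ and $v_{j+1}$. Any two tiles
  at $v_j$ are the ends of a chain of length $2D$. Take $N=2DL$.
\end{proof}

A \emph{pseudo-isotopy rel.\ $A$} is a homotopy
$H\colon\CDach\times[0,1]\to\CDach$ such that $H_0=\id$, the map
$H_t$ is a homeomorphism for $t<1$, and every $H_t$ fixes $A$
pointwise. The following is the definition from \cite{Unmating}.

\begin{definition}
  \label{def:pe}
  The curve $\CC$ is a \emph{pseudo-equator} if there is a
  pseudo-isotopy $H$ rel.\ $\post(f)$ such that
  \begin{enumerate}[(E1)]
  \item $H_1(\CC)=\CC^1$, the set $\W=\CC\cap H_1^{-1}(\V^1)$ is
    finite, and $H_1$ maps $\CC\setminus\W$ homeomorphically onto
    $\CC^1\setminus\V^1$;
  \item this homeomorphism carries the orientation of $\CC$ to that
    of the $1$-edges.
  \end{enumerate}
\end{definition}

We fix such an $H$ and put
\[
  F=f\circ H_1\colon\CDach\to\CDach.
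\]
By (E1) and (E2), $F$ restricts to an orientation-preserving covering
$\CC\to\CC$ of degree $d$. On $\post(f)$ it agrees with $f$.

\section{The invariant Peano curve}
\label{sec:peano}

Starting from $H^0=H$, we define pseudo-isotopies $H^n$ rel.\ $\V^n$
by $f\circ H^{n+1}_t=H^n_t\circ f$. For $t<1$ this is the usual
lifting of isotopies \cite[Chapter~11]{BM}. The lift extends
continuously to $t=1$. Indeed, if $U$ is a small disk about $x$ and
$\epsilon$ is small, then $H^{n+1}(U\times[1-\epsilon,1))$ is a
connected set that $f$ maps into a small disk about $H^n_1(f(x))$, so
it is itself small.

We run these pseudo-isotopies one after another. Let $\Phi_0=\id$,
and $\Phi_{n+t}=H^n_t\circ\Phi_n$ for $t\in[0,1]$. The tracks of
$H^n$ are lifts by $f^n$ of tracks of $H$, so they have diameter
$O(\Lambda^{-n})$ by Lemma~\ref{lem:chain}. Therefore $\Phi_\tau$
converges uniformly as $\tau\to\infty$, and we obtain a homotopy
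\[
  \Phi\colon\CDach\times[0,\infty]\to\CDach
\]
over a compact interval. By induction
$f\circ\Phi_{1+\tau}=\Phi_\tau\circ F$, whence
\begin{equation}
  \label{eq:Phi}
  f^n\circ\Phi_{n+\tau}=\Phi_\tau\circ F^n
  \quad\text{for }\tau\in[0,\infty];
  \qquad\text{in particular } f^n\circ\Phi_n=F^n.
\end{equation}
If $\Phi_n(u)\in\V^n$, then $\Phi_\infty(u)=\Phi_n(u)$.

\begin{lemma}
  \label{lem:euler}
  We have $\Phi_n(\CC)=\CC^n$, and each point of
  $\CC^n\setminus\V^n$ has exactly one $\Phi_n$-preimage on $\CC$.
\end{lemma}

\begin{proof}
  The inclusion $\Phi_n(\CC)\subset\CC^n$ follows from
  \eqref{eq:Phi}, so it suffices to prove the second statement. It is
  trivial for $n=0$. Let $x\in\CC^{n+1}\setminus\V^{n+1}$. By (E1)
  there is exactly one $y\in\CC$ with $H_1(y)=f^n(x)$. The track of
  $y$ avoids $\post(f)$, so exactly one of its lifts by $f^n$ ends at
  $x$. Thus exactly one $x'\in\CC^n$ satisfies $H^n_1(x')=x$, and
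  $x'\notin\V^n$. Now apply the inductive hypothesis to $x'$.
\end{proof}

Up to here this section has not used (E2). The lemma shows that the
points of $F^{-n}(\post(f))$ cut $\CC$ into closed arcs $A(e)$, one
for each $n$-edge $e$, such that $\Phi_n$ maps $A(e)$
homeomorphically onto $e$. We call them \emph{$n$-arcs}. For $n\geq1$
they subdivide the $(n-1)$-arcs, and $F$ maps $A(e)$ homeomorphically
onto $A(f(e))$.

Like every covering of the circle of degree $d$, the map $F|_\CC$ is
semi-conjugate to $\mu$. Namely, if $\widetilde F\colon\R\to\R$ is a
lift, then $d^{-n}\widetilde F^n$ converges uniformly. The limit
descends to a continuous monotone map $\theta\colon\CC\to\T$ of
degree one with $\theta\circ F=\mu\circ\theta$.

\begin{lemma}
  \label{lem:gamma}
  There is a continuous surjection $\gamma\colon\T\to\CDach$ with
  $\gamma\circ\theta=\Phi_\infty|_\CC$ and
  $f\circ\gamma=\gamma\circ\mu$. No $n$-arc is collapsed by $\theta$.
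\end{lemma}

\begin{proof}
  Suppose $\theta$ is constant on an arc $A$. Then $\theta$ is
  constant on $F^n(A)$, so $F^n(A)\neq\CC$, and $A$ does not contain
  $k$ consecutive $n$-arcs. Hence
  $\diam\Phi_n(A)\leq(k+1)c\Lambda^{-n}$ for all $n$, and
  $\Phi_\infty$ is constant on $A$. So $\gamma$ is well defined and
  continuous. The identity $f\circ\gamma=\gamma\circ\mu$ follows from
  \eqref{eq:Phi} with $\tau=\infty$.

  The map $\Phi_\infty$ sends the ends of $A(e)$ to the two distinct
  ends of $e$. Thus $A(e)$ is not collapsed. Moreover the compact set
  $\gamma(\T)$ contains the dense set $\bigcup_n\V^n$.
\end{proof}

\section{Gaps and critical portraits}
\label{sec:portraits}

For an $n$-edge $e$, let $I(e)$ be the interval $\theta(A(e))$
without its right endpoint. These intervals partition $\T$. For
$n\geq1$ the map $\mu$ takes $I(e)$ bijectively onto $I(f(e))$. For
an $n$-tile $X$ we define the \emph{$n$-gap}
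\[
  G(X)=\bigcup_{e\subset X}I(e),
\]
which gets the color of $X$. The $n$-gaps of one color partition
$\T$. Each is mapped by $\mu^n$ bijectively onto $\T$, and so has
length $d^{-n}$. Since $\Phi_n\to\Phi_\infty$ uniformly, (T3) gives
\begin{equation}
  \label{eq:gamma_small}
  \max_{X\text{ an $n$-tile}}\diam\gamma\bigl(\overline{G(X)}\bigr)\to0
  \quad\text{as }n\to\infty.
\end{equation}

Let $e,e'$ be edges of $X$ such that $e'$ begins where $e$ ends. Let
$s$ be the right endpoint of $I(e)$ and $t$ the left endpoint of
$I(e')$. We call $(s,t)$ a \emph{corner} of $X$. If $n=0$, then
$s=t$. If $n\geq1$, then $(\mu(s),\mu(t))$ is a corner of $f(X)$.

\smallskip
The position of the gaps is controlled by the next two lemmas.

\begin{lemma}
  \label{lem:colors}
  $F(X^0_\wt)\subset X^0_\wt$ and $F(X^0_\bt)\subset X^0_\bt$.
\end{lemma}

\begin{proof}
  Take any $u,v$ such that $H_1(u)$ is interior to a white $1$-tile
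  and $H_1(v)$ is interior to a black one. Such points exist, since
  $H_1$ is onto. The loop $H_t|_\CC$ avoids $H_t(u)$ and $H_t(v)$ for
  all $t\in[0,1]$. So its winding number about $H_t(u)$, in the plane
  $\CDach\setminus\{H_t(v)\}$, does not depend on $t$. For $t=1$ it
  equals $1$, because by (E1) and (E2) the cycle $H_1|_\CC$ is the
  sum of the boundaries of the white $1$-tiles. For $t=0$ this says
  that $u$ is interior to $X^0_\wt$ and $v$ is interior to $X^0_\bt$.
  Thus no point of one $0$-tile is sent by $F$ to the interior of the
  other.
\end{proof}

From now on the two colors play the same role. We state and prove the
lemmas for white.

\begin{lemma}
  \label{lem:components}
  The components of $X^0_\wt\setminus F^{-n}(\post(f))$ are the sets
  \[
    U(X)=X^0_\wt\cap\Phi_n^{-1}(X\setminus\V^n),
    \qquad X\text{ a white $n$-tile}.
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:colors} and \eqref{eq:Phi}, $\Phi_n$ maps each
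  $0$-tile into the union of the $n$-tiles of its color. The sets
  $X\setminus\V^n$ are disjoint and relatively open in the union of
  the white $n$-tiles. So the sets $U(X)$ partition
  $X^0_\wt\setminus F^{-n}(\post(f))$ into relatively open sets. We
  have to show that they are connected.

  Choose homeomorphisms $g_j$ at uniform spherical distance at most
  $3^{-j}$ from $\Phi_n$. A fiber $\Phi_n^{-1}(x)$ is the decreasing
  intersection of the disks
  $g_j^{-1}(\overline B(x,2\cdot3^{-j}))$, hence is nonempty and
  connected. If $x$ is interior to $X$, the fiber lies in $X^0_\wt$.
  If $x\in\partial X\setminus\V^n$, the fiber meets $\CC$ in a single
  point by Lemma~\ref{lem:euler}. Sending its black part to that
  point retracts it onto its white part, which is therefore
  connected. So $\Phi_n\colon U(X)\to X\setminus\V^n$ is a closed map
  with connected fibers onto a connected set. Hence $U(X)$ is
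  connected.
\end{proof}

\begin{cor}
  \label{cor:gaps}
  The white $1$-gaps are pairwise unlinked. Every white $n$-gap with
  $n\geq1$ lies in a white $1$-gap.
\end{cor}

\begin{proof}
  The set $U(X)\cap\CC$ is the union of the interiors of the arcs
  $A(e)$, $e\subset X$. Each $U(X)$ is connected and open in the disk
  $X^0_\wt$, hence path connected. Disjoint paths in a disk cannot
  have alternating endpoints on its boundary, which gives the first
  statement. The second follows from
  $F^{-1}(\post(f))\subset F^{-n}(\post(f))$.
\end{proof}

Write $s\approx t$ if $s=t$ or if $[s,t)$ is a union of white
$1$-gaps.

\begin{lemma}
  \label{lem:portrait}
  The relation $\approx$ is an equivalence relation. Its nontrivial
  classes form a critical portrait with strictly preperiodic angles.
  Every corner $(s,t)$ of a white $1$-tile satisfies $s\approx t$.
\end{lemma}

\begin{proof}
  In this proof ``gap'' means white $1$-gap. Unions of gaps form a
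  Boolean algebra, so $\approx$ is an equivalence relation. If
  $s\approx t$ and $s'\approx t'$, with $s,s',t,t'$ in this cyclic
  order, then $[s',t)=[s,t)\cap[s',t')$ shows that $s'\approx t$. So
  distinct classes are unlinked. Gaps have length $1/d$, so $\mu$ is
  constant on each class.

  A point $s$ of a nontrivial class is a common endpoint of intervals
  $I(e)$, $I(e')$ from different gaps. The endpoints of the intervals
  of level $1$ form a finite $\mu$-invariant set, so there are
  finitely many such $s$, and each has a finite orbit. The vertex
  $\gamma(s)$ lies in two different white $1$-tiles, so it is a
  critical point of $f$. It is not periodic, hence neither is $s$.

  Let $\Theta_1,\dots,\Theta_m$ be the nontrivial classes. Their
  convex hulls in the unit disk are disjoint, and cut it into
  $1+\sum_j(\#\Theta_j-1)$ pieces, each bordering an arc of $\T$. By
  the definition of $\approx$, no hull separates two points of the
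  same gap. On the other hand, by Corollary~\ref{cor:gaps},
  \begin{equation}
    \label{eq:hole}
    s\approx t\quad\text{for every component $[s,t)$ of the
      complement of a gap.}
  \end{equation}
  So different gaps are separated by the hulls. The pieces therefore
  correspond to the $d$ gaps, and $\sum_j(\#\Theta_j-1)=d-1$.

  Finally let $(s,t)$ be a corner of a white $1$-tile $X$, and let
  $t'$ be the first point of $G(X)$ at or after $s$. Then
  $s\approx t'$ by \eqref{eq:hole}, so $\mu(t')=\mu(s)=\mu(t)$. As
  $\mu$ is injective on $G(X)$, we get $t'=t$.
\end{proof}

\section{Unmating the map}
\label{sec:unmating}

Apply Theorem~\ref{thm:BFH} to the portrait of
Lemma~\ref{lem:portrait} and to its black counterpart. We obtain
Misiurewicz polynomials $Q_\wt,Q_\bt$, and write
$\sigma_\wt=\sigma_{Q_\wt}$, $\sigma_\bt=\sigma_{Q_\bt}$. In the next
two lemmas $\sigma=\sigma_\wt$, and $\nu$ is the successor map of its
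fibers. Call a white tile \emph{glued} if $\sigma(s)=\sigma(t)$ for
each of its corners $(s,t)$.

\begin{lemma}
  \label{lem:walk}
  If $X$ is glued and $s\in G(X)$, then $\nu(s)\in\overline{G(X)}$.
\end{lemma}

\begin{proof}
  Let $S=(s,\nu(s))$, which means $\T\setminus\{s\}$ if $\nu(s)=s$.
  The fibers of $\sigma$ are unlinked, so $S$ is a union of fibers.

  Walk once around $X$. That is, start at $s$, move forward to the
  end of the current interval $I(e)$, jump across the corner to the
  beginning of the interval of the next edge of $X$, and continue
  until $s$ is reached again. Just after the start the walk is in
  $S$, and at the end it is not. A jump stays in one fiber, so it
  cannot leave $S$. Hence the walk leaves $S$ while moving forward,
  and this happens at $\nu(s)$.
\end{proof}

\begin{lemma}
  \label{lem:glued}
  Every white tile is glued.
\end{lemma}

\begin{proof}
  This is trivial at level $0$, and holds at level $1$ by
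  Lemma~\ref{lem:portrait}.

  \begin{claim}
    Let $G$ be a white $1$-gap and $s,t\in\overline G$. If
    $\sigma(\mu(s))=\sigma(\mu(t))$, then $\sigma(s)=\sigma(t)$.
  \end{claim}

  A point of $\overline G\setminus G$ is the first member of a
  corner. The second member lies in $G$, and has the same images
  under $\sigma$ and $\mu$. So we may assume that $s,t\in G$. By the
  same replacement, Lemma~\ref{lem:walk} gives a map
  $\rho\colon G\to G$ with $\sigma\circ\rho=\sigma$ and
  $\mu\circ\rho=\mu\circ\nu$. Fibers are finite, so
  $\mu(t)=\nu^j(\mu(s))$ for some $j\geq0$. By \eqref{eq:sector} this
  equals $\mu(\rho^j(s))$. Since $\mu$ is injective on $G$, we have
  $t=\rho^j(s)$, which proves the claim.

  Now let $(s,t)$ be a corner of a white $n$-tile $X$, $n\geq2$. By
  Corollary~\ref{cor:gaps} both angles lie in the closure of one
  white $1$-gap. By induction $f(X)$ is glued, so
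  $\sigma(\mu(s))=\sigma(\mu(t))$, and the claim applies.
\end{proof}

Thus for an $n$-tile $X$ of color $i\in\{\wt,\bt\}$, the images under
$\sigma_i$ of the $k$ intervals $\overline{I(e)}$, $e\subset X$, fit
together to a loop. These intervals have length at most $d^{-n}$, and
$\sigma_i$ is uniformly continuous. Hence
\begin{equation}
  \label{eq:sigma_small}
  \max_{X\text{ an $n$-tile of color }i}
  \diam\sigma_i\bigl(\overline{G(X)}\bigr)\to0
  \quad\text{as }n\to\infty.
\end{equation}

\begin{prop}
  \label{prop:fibers}
  We have $\gamma(s)=\gamma(t)$ if and only if there are angles
  $s=s_0,s_1,\dots,s_r=t$ such that any two consecutive ones have the
  same image under $\sigma_\wt$ or under $\sigma_\bt$.
\end{prop}

\begin{proof}
  By Lemmas~\ref{lem:walk} and~\ref{lem:glued}, any angle and its
  successor lie in the closure of a common white $n$-gap, for every
  $n$. So $\gamma\circ\nu=\gamma$ by \eqref{eq:gamma_small}, and
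  $\gamma$ is constant on the fibers of $\sigma_\wt$. The same holds
  for $\sigma_\bt$. This proves the ``if'' part.

  \smallskip
  Conversely let $\gamma(s)=\gamma(t)=x$. Let $N$ be the number that
  Lemma~\ref{lem:chain} assigns to the homotopy $\Phi$. Choose
  $u\in\CC$ with $\theta(u)=s$. Given $n$, choose an $n$-arc
  $A(e)\ni u$ and an $n$-tile $X\supset e$. Then
  $s\in\overline{G(X)}$. The path
  \[
    \tau\mapsto\Phi_{n+\tau}(u),\qquad\tau\in[0,\infty],
  \]
  runs from $X$ to $x$. By \eqref{eq:Phi} its image under $f^n$ is a
  track of $\Phi$. So a chain of length $N$ leads from $X$ to any
  $n$-tile containing $x$. Doing the same for $t$, we get a chain of
  $n$-tiles $X^n_1,\dots,X^n_{2N}$ with $s\in\overline{G(X^n_1)}$ and
  $t\in\overline{G(X^n_{2N})}$.

  Tiles with a common edge have intersecting gaps. So there are
  angles $s=s^n_0,s^n_1,\dots,s^n_{2N}=t$ with
  $s^n_{j-1},s^n_j\in\overline{G(X^n_j)}$. As $N$ is independent of
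  $n$, there is a subsequence along which, for each $j$, the angle
  $s^n_j$ converges to some $s_j$ and the tile $X^n_j$ has a fixed
  color $i(j)$. By \eqref{eq:sigma_small} we have
  $\sigma_{i(j)}(s_{j-1})=\sigma_{i(j)}(s_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $P_\wt=Q_\wt$ and $P_\bt(z)=\overline{Q_\bt(\bar z)}$. Then
  $\sigma_{P_\bt}(-t)$ is the complex conjugate of $\sigma_\bt(t)$.
  The filled Julia sets $\K_\wt,\K_\bt$ of $P_\wt,P_\bt$ equal their
  Julia sets, so they are quotients of $\T$. By
  Proposition~\ref{prop:fibers}, the formula
  \[
    h(\sigma_{P_\wt}(t))=h(\sigma_{P_\bt}(-t))=\gamma(t)
  \]
  defines a continuous surjection
  $h\colon\K_\wt\sqcup\K_\bt\to\CDach$ whose fibers are exactly the
  classes of the mating relation. The induced map on the quotient is
  a continuous bijection from a compact space to a Hausdorff space,
  hence a homeomorphism. It conjugates the mating to $f$, because
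  $\gamma\circ\mu=f\circ\gamma$.
\end{proof}

\begin{remark}[The algorithm]
  The portraits are computed from the matrix used in \cite{Unmating}.
  Let $E_0,\dots,E_{k-1}$ be the $0$-edges in cyclic order, with
  initial points $p_0,\dots,p_{k-1}$, and let $l_j>0$ be the length
  of $I(E_j)$. Let $m_{ij}$ be the number of $1$-edges in $H_1(E_i)$
  that $f$ maps to $E_j$. The interval of such an edge has length
  $l_j/d$, so $M=(m_{ij})$ satisfies $Ml=dl$. For large $n$ the map
  $\mu^n$ wraps each $I(E_i)$ at least twice around $\T$, so $M^n>0$.
  By Perron--Frobenius, $l$ is determined by $Ml=dl$ and
  $\sum l_j=1$. If $f(p_0)=p_j$, then
  \[
    (d-1)\theta(p_0)=l_0+\dots+l_{j-1}\pmod 1.
  \]
  Any solution may be used, since $\theta$ can be shifted by
  $1/(d-1)$. Laying off the lengths $l_j/d$ from $\theta(p_0)$, in
  the order in which $H_1|_\CC$ visits the $1$-edges, gives the
  $1$-gaps. Lemma~\ref{lem:portrait} gives the two portraits, where
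  the black angles have to be negated for $P_\bt$.
\end{remark}

\begin{remark}
  Holomorphy of $f$ entered only through (T3) and the absence of
  periodic critical points. So the proof applies unchanged to
  expanding Thurston maps without periodic critical points.
\end{remark}

\section{Maps with three postcritical points}
\label{sec:three}

The next proof starts with the classical construction of a
non-crossing Euler circuit. In the language of \cite{Unmating} this
is the choice of a connection.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  Let $\CC$ be the circle through the three postcritical points.
  Choose disjoint closed topological disks $B_v$ about the points
  $v\in\V^1$, such that $\CC^1\cap B_v$ consists of $2\deg_f(v)$
  radii. These point alternately inward and outward. Replace them by
  $\deg_f(v)$ disjoint crosscuts of $B_v$ with the same endpoints on
  $\partial B_v$. A crosscut has an even number of endpoints on
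  either side, so it joins an incoming end to an outgoing one. Thus
  $\CC^1$ becomes a union of disjoint Jordan curves, oriented like
  the $1$-edges.

  Choose the crosscuts so that the number of curves is minimal.
  Suppose there is more than one curve. Since $\CC^1$ is connected,
  some $B_v$ meets two of them. Then one of the regions into which
  the crosscuts divide $B_v$ borders two different curves. Joining
  these by a band in that region lowers the number of curves, a
  contradiction. So we have a single Jordan curve $\CC'$. We may move
  it inside the disks $B_v$ so that it contains $\V^1$.

  In each $B_v$ mark one interior point on every crosscut, with $v$
  among the marked points. In each region, join the marked points on
  its boundary to a central point. This gives a tree $T_v$ in the
  interior of $B_v$ that meets each crosscut once. We take all these
  arcs piecewise linear in a chart. Shrink $T_v$ to $v$, edge by
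  edge, by a pseudo-isotopy of $B_v$ rel.\ $\partial B_v\cup\{v\}$
  that collapses nothing else. The halves of the crosscuts become
  arcs from $v$ to $\partial B_v$ that are disjoint apart from $v$.
  By the Schoenflies theorem and the Alexander trick, an isotopy
  rel.\ $\partial B_v\cup\{v\}$ moves them to the original radii.

  Any two Jordan curves through three given points of the sphere are,
  as unoriented curves, ambient isotopic rel.\ these points
  \cite[Chapter~11]{BM}. First move $\CC$ to $\CC'$ in this way, and
  compose with the deformations above. We obtain a pseudo-isotopy $H$
  rel.\ $\post(f)$ that satisfies (E1), such that $H_1|_\CC$ runs
  through the $1$-edges either all forward or all backward. In the
  first case $\CC$ is a pseudo-equator for $f$.

  In the second case $F=f\circ H_1$ restricts to an
  orientation-reversing covering of $\CC$. The pseudo-isotopy
  $H^1_t\circ H_t$ rel.\ $\post(f)=\post(f^2)$ ends at $\Phi_2$, and
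  $f^2\circ\Phi_2=F^2$ restricts to an orientation-preserving
  covering of $\CC$. Together with Lemma~\ref{lem:euler}, which did
  not use (E2), this gives (E1) and (E2) for $f^2$. In both cases
  Theorem~\ref{thm:main} finishes the proof.
\end{proof}

In \cite{Unmating} the hyperbolic case is derived from the
characterization of hyperbolic matings by equators. It is enough to
count critical points.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
  Identify $f$ with the mating of $P_\wt$ and $P_\bt$, which have
  degree $d$. Interior points of $\K_\wt,\K_\bt$ are not glued to
  anything. So the two interiors embed as disjoint, open, completely
  invariant sets $\Omega_\wt,\Omega_\bt\subset\CDach$. The rest of
  the sphere is a completely invariant set $Z=\gamma(\T)$, where
  $\gamma$ is induced by $\sigma_{P_\wt}$ and satisfies
  $f\circ\gamma=\gamma\circ\mu$.

  Suppose $Z$ meets the basin $B$ of an attracting cycle. Then
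  $\gamma^{-1}(B)$ is nonempty, open, and forward invariant under
  $\mu$, so it is all of $\T$. The continuum $Z=f^n(Z)$ is thus
  attracted uniformly to the cycle, so it is a point. This point is
  completely invariant, and $f$ is conjugate to a polynomial.

  Otherwise, by hyperbolicity, all critical points of $f$ lie in
  $\Omega_\wt\cup\Omega_\bt$. Counting preimages in this set shows
  that $\deg f=d$. So there are $2d-2$ critical points, counted with
  multiplicity. Each polynomial has only $d-1$ finite critical
  points, hence all of these are interior to its filled Julia set.
  Consequently $\post(f)$ is the disjoint union of the finite
  postcritical sets of $P_\wt$ and $P_\bt$. Both are nonempty, so one
  of them, say that of $P_\wt$, is a single fixed point $a$. The $d$
  solutions of $P_\wt(z)=a$ then account for all $d-1$ critical
  points, which forces them to coincide. So $a$ is completely
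  invariant under $P_\wt$, hence under $f$, and again $f$ is
  conjugate to a polynomial.
\end{proof}

\section{Open questions}

The proof of Theorem~\ref{thm:three} uses an arbitrary non-crossing
Euler circuit, and an arbitrary passage of it through each
postcritical point. Can these always be chosen so that the three
points occur in the correct cyclic order? That would make the second
iterate unnecessary, a point left open in \cite{Unmating}.

\smallskip
An example in \cite{Unmating} is a mating without a pseudo-equator.
Lemma~\ref{lem:chain} holds for any homotopy, so it is not tied to
Definition~\ref{def:pe}. Is there a weaker form of that definition,
still sufficient for the argument above, that every mating with empty
Fatou set and finite postcritical set satisfies? Compare \cite{Wi}.

\begin{thebibliography}{AHLZ26}

\bibitem[AHLZ26]{AHLZ}
Y.~An, Y.~M. He, Z.~Li, and R.~Zhong,
\emph{Zippers for expanding Thurston maps}, arXiv:2611.41504.

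\bibitem[BFH92]{BFH}
B.~Bielefeld, Y.~Fisher, and J.~Hubbard,
\emph{The classification of critically preperiodic polynomials as
dynamical systems}, J. Amer. Math. Soc. \textbf{5} (1992), 721--762.

\bibitem[BM17]{BM}
M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps},
Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[CL26]{CL}
D.~Calegari and I.~Loukidou, \emph{CaTherine wheels},
arXiv:2604.24619.

\bibitem[Dou83]{Do}
A.~Douady, \emph{Syst\`emes dynamiques holomorphes},
Ast\'erisque \textbf{105--106} (1983), 39--63.

\bibitem[GM93]{GM}
L.~Goldberg and J.~Milnor,
\emph{Fixed points of polynomial maps. II. Fixed point portraits},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 51--98.

\bibitem[Kiw97]{Ki97}
J.~Kiwi, \emph{Rational rays and critical portraits of complex
polynomials}, thesis, Stony Brook, 1997, arXiv:math/9710212.

\bibitem[Kiw05]{Ki05}
J.~Kiwi, \emph{Combinatorial continuity in complex polynomial
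dynamics}, Proc. London Math. Soc. (3) \textbf{91} (2005), 215--248.

\bibitem[Lou26]{Lo}
I.~Loukidou, \emph{Infinite chains of perfect fits for expanding
Thurston maps}, arXiv:2609.03838.

\bibitem[Mey09]{Quotients}
D.~Meyer, \emph{Expanding Thurston maps as quotients},
arXiv:0910.2003.

\bibitem[Mey11]{Unmating}
D.~Meyer, \emph{Unmating of rational maps, sufficient criteria and
examples}, arXiv:1110.6784.

\bibitem[Mey13]{Peano}
D.~Meyer, \emph{Invariant Peano curves of expanding Thurston maps},
Acta Math. \textbf{210} (2013), 95--171.

\bibitem[Mil06]{Mi}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton Univ. Press, 2006.

\bibitem[Nek05]{Ne}
V.~Nekrashevych, \emph{Self-similar groups},
Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem[Shi00]{Sh}
M.~Shishikura, \emph{On a theorem of M.~Rees for matings of
polynomials}, in: The Mandelbrot set, theme and variations,
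Cambridge Univ. Press, 2000, 289--305.

\bibitem[Wil23]{Wi}
M.~Wilkerson, \emph{Unmating of expanding Thurston maps with Julia
set $\mathbb{S}^2$}, arXiv:2304.00159.

\end{thebibliography}

\end{document}
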